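\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Jc}{\mathscr{J}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}

\title{On the components of minimal chain recurrence classes in $\Pb^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Taflin's theorem that a minimal chain recurrence class of a holomorphic endomorphism of $\Pb^k$ has only finitely many connected components. Their number is bounded by a Betti number of any small neighborhood of the class. The bound comes from restricting a power of the Green current to basins of attraction.
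\end{abstract}

\section{Introduction}
Conley's theory \cite{conley} splits the recurrent part of a dynamical system into partially ordered classes. For a smooth map, the classes at the bottom of this order can be Cantor sets. Taflin discovered that this never happens for holomorphic self-maps of $\Pb^k$. The purpose of this note is to prove his result directly from the basic properties of the Green current.

Let $f$ be a holomorphic endomorphism of $\Pb^k$, which we equip with the Fubini-Study distance. An \emph{$\epsilon$-pseudo-orbit} from $x_0$ to $x_n$, with $n\geq1$, is a sequence $x_0,\dots,x_n$ in which each $x_{i+1}$ lies at distance less than $\epsilon$ from $f(x_i)$. Write $x\succ y$ when such sequences lead from $x$ to $y$ for every $\epsilon>0$. This relation is transitive. If $x\succ x$, the \emph{chain recurrence class} of $x$ is
$$[x]:=\{y\in\Pb^k\,|\,x\succ y\text{ and }y\succ x\}.$$
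It is \emph{minimal} if it contains every point $z$ such that $x\succ z$ and $z\succ z$.

\begin{theorem}[Taflin \cite{t-chain}]\label{th-main}
Every minimal chain recurrence class $K$ of a holomorphic endomorphism of $\Pb^k$ has finitely many connected components.
\end{theorem}

The case $k=1$ is classical, and the case $k=2$ goes back to Forn{\ae}ss-Weickert \cite{fw}. The proof in \cite{t-chain} for arbitrary $k$ rests on the theory of \emph{attracting currents}, initiated by Dinh \cite{dinh} and developed in \cite{t-attractor} by means of structural disks in spaces of currents. It needs the existence of these currents, their finiteness, and their extremality after passing to an iterate. We replace all three by a count in de Rham cohomology.

When the algebraic degree $d$ of $f$ is at least $2$, let $T$ be the Green current of $f$ and let $\Jc_s:=\supp(T^s)$ be its Julia set of order $s$, with $\Jc_0=\Pb^k$ and $\Jc_{k+1}=\varnothing$. A \emph{trapping region} is a non-empty open set $U$ with $f(\overline U)\subset U$. For an open set $\Omega$, put $b_l(\Omega):=\dim H^l(\Omega,\Rb)$.

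\begin{theorem}\label{th-betti}
Assume that $d\geq2$. Let $s\in\{0,\dots,k\}$ and let $\Omega$ be an open subset of $\Pb^k\setminus\Jc_{s+1}$. If $\Omega$ contains $m$ pairwise disjoint trapping regions, each of which meets $\Jc_s$, then
$$m\leq b_{2s}(\Omega).$$
\end{theorem}

The reason is that the part of $T^s$ carried by a basin of attraction is closed outside $\Jc_{s+1}$, and that the $m$ basins give linearly independent classes in $H^{2s}(\Omega,\Rb)$. The bound is the same for all the iterates of $f$. Theorem \ref{th-main} follows, because a minimal class with many components produces many disjoint trapping regions for some iterate.

Several ingredients come from earlier work. The idea that avoiding $\Jc_{s+1}$ forces a finiteness property is due to Taflin, and the closest result to Theorem \ref{th-betti} is the finiteness of attracting currents in \cite{t-attractor}. The integer $s$ that we attach to $K$ is Daurat's dimension \cite{daurat}, as characterized in \cite[Proposition 1.1]{t-attractor}, and Lemma \ref{le-exact} is a cohomological version of one half of that characterization. The estimate \eqref{eq-energy} is a special case of those used by de Th\'elin \cite{dethelin} and Dinh \cite[proof of Theorem 2.1]{dinh} to bound the entropy outside $\Jc_{s+1}$; see also Dujardin \cite{dujardin}. Proving that a limit of truncated currents is closed by the Cauchy-Schwarz inequality is a well-known device, see \cite{bs} and \cite[Proposition 4.7]{dinh}, and cut-off functions of the form $\chi\circ f^n$ are applied to attracting currents in \cite{t-chain}. None of these results is assumed below. To our knowledge, Proposition \ref{prop-closed} and the bound by a Betti number are new.

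\bigskip

\noindent\textbf{\textit{Organization of the paper.}} In Section \ref{sec-top}, we cover a minimal class by a cycle of open sets. Section \ref{sec-green} lists the classical facts that we use and proves two properties of trapping regions. Both theorems are deduced in Section \ref{sec-proof}.

\section{Minimal classes and trapping regions}\label{sec-top}
This section uses only the continuity of $f$. It is based on the usual construction of trapping regions from pseudo-orbits.

\begin{lemma}\label{le-cycle}
A minimal class $K=[x]$ is compact. If it has at least $N\geq1$ connected components and $\Omega$ is an open neighborhood of $K$, then there are an integer $m\geq N$ and pairwise disjoint open sets $U_j\subset\Omega$, $j\in\Zb/m\Zb$, which cover $K$ and satisfy
$$f^j(x)\in U_j\ \text{ and }\ f(\overline{U_j})\subset U_{j+1}\quad\text{for all }j\geq0.$$
\end{lemma}
\begin{proof}
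Let $V_\epsilon$ be the set of endpoints of $\epsilon$-pseudo-orbits starting at $x$. It is an open neighborhood of $K$, and it satisfies $f(\overline{V_\epsilon})\subset V_\epsilon$ and $\overline{V_\epsilon}\subset V_{2\epsilon}$. Suppose that $y$ lies in every $V_\epsilon$, i.e. $x\succ y$. A limit value $z$ of $(f^n(y))_{n\geq0}$ satisfies $y\succ z$ and $z\succ z$, so $z\in K$ by minimality. Hence $y\succ x$ and $y\in K$. Therefore the compact sets $\overline{V_\epsilon}$ decrease to $K$ as $\epsilon\to0$, and $K$ is compact.

By splitting a disconnected piece $N-1$ times, we can partition $K$ into $N$ non-empty compact sets. Choose pairwise disjoint open neighborhoods of them in $\Omega$, and fix $\epsilon$ so small that $V:=V_\epsilon$ lies in their union. Then $V\subset\Omega$ and $V$ has at least $N$ components.

Let $W_0:=\{x\}$ and let $W_{n+1}$ be the open $\epsilon$-neighborhood of $f(W_n)$, so that $V=\bigcup_{n\geq0}W_n$. Since balls are connected, we see by induction that $W_n$ is connected and contains $f^n(x)$. Let $U_n$ be the component of $V$ containing $W_n$. Every component of $V$ is of this form. The set $f(\overline{U_n})$ is a connected subset of $V$ containing $f^{n+1}(x)$, so it lies in $U_{n+1}$. In particular, $U_n$ determines $U_{n+1}$. Finally, as $x\succ x$, we have $x\in W_n$, hence $U_n=U_0$, for some $n\geq1$. If $m$ is the least positive integer with $U_m=U_0$, then the sequence $(U_n)_{n\geq0}$ is $m$-periodic and $U_0,\dots,U_{m-1}$ are the distinct components of $V$. Thus $m\geq N$.
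\end{proof}

\section{Green currents and basins of attraction}\label{sec-green}
Throughout this section $d\geq2$. We first state the standard facts that we need, for which we refer to \cite[Chapters I and III]{demailly} and \cite[Section 1.2]{ds}.

Let $\omega$ be the Fubini-Study form, normalized to have volume $1$. There is a smooth function $v$ with $d^{-1}f^*\omega=\omega+\ddc v$. The function $g:=\sum_{j\geq0}d^{-j}v\circ f^j$ is continuous, and the smooth partial sums $g_n=g-d^{-n}g\circ f^n$ satisfy $d^{-n}(f^n)^*\omega=\omega+\ddc g_n$. In particular, by Stokes' formula,
\begin{equation}\label{eq-mass}
\int(f^n)^*\omega^l\wedge\omega^{k-l}=d^{ln},\qquad 0\leq l\leq k.
\end{equation}
The \emph{Green current} is $T:=\omega+\ddc g$. Its powers are defined by $T^0:=1$ and $T^{s+1}:=\omega\wedge T^s+\ddc(gT^s)$. Each $T^s$ is a positive closed current cohomologous to $\omega^s$, and
\begin{equation}\label{eq-green}
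T^s=\lim_{n\to\infty}d^{-sn}(f^n)^*\omega^s.
\end{equation}
Hence the iterates of $f$ have the same Julia sets $\Jc_s$ as $f$. Moreover $f^*T^s=d^sT^s$, so $f(\Jc_s)\subset\Jc_s$. Substituting $g=g_n+d^{-n}g\circ f^n$ in the definition of $T^{s+1}$ gives
\begin{equation}\label{eq-pull}
d^n\,T^{s+1}=(f^n)^*\omega\wedge T^s+\ddc\big((g\circ f^n)T^s\big).
\end{equation}
We also use de Rham's theorem that currents and smooth forms define the same cohomology on any open subset of $\Pb^k$.

Both of our estimates rely on the Cauchy-Schwarz inequality, in the following form.

\begin{lemma}\label{le-cs}
Let $\psi$ be a smooth $(2q-1)$-form on $\Pb^k$, with $1\leq q\leq k$. There is a constant $C>0$ such that
$$\Big|\int\rd u\wedge h^*\psi\wedge S\Big|^2\leq C\,\Big(\int_{h^{-1}(\supp\psi)}i\partial u\wedge\overline\partial u\wedge h^*\omega^{q-1}\wedge S\Big)\Big(\int_{\supp\rd u}h^*\omega^q\wedge S\Big)$$
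for every smooth real function $u$, every holomorphic map $h\colon\Pb^k\to\Pb^k$ and every positive current $S$ of bidimension $(q,q)$.
\end{lemma}
\begin{proof}
Only the components of $\psi$ of bidegrees $(q-1,q)$ and $(q,q-1)$ contribute, and by conjugation it is enough to treat the first. Recall that the constant $(q-1,q-1)$-forms on $\Cb^k$ are spanned by products of $q-1$ forms $i\gamma\wedge\overline\gamma$ with $\gamma$ of type $(1,0)$. By a partition of unity, our component is thus a finite sum of terms $\overline\beta\wedge\Theta$, where $\beta$ is a smooth $(1,0)$-form vanishing outside $\supp\psi$ and $\Theta$ is such a product, with forms $\gamma$ that are smooth on $\Pb^k$.

For each term, $(\alpha,\alpha')\mapsto\int i\alpha\wedge\overline{\alpha'}\wedge h^*\Theta\wedge S$ is a non-negative Hermitian form on bounded Borel $(1,0)$-forms. Apply the Cauchy-Schwarz inequality to $\alpha=\one_{h^{-1}(\supp\psi)}\partial u$ and $\alpha'=\one_{\supp\rd u}h^*\beta$. The lemma follows, since $i\beta\wedge\overline\beta$ and the forms $i\gamma\wedge\overline\gamma$ are bounded by a fixed multiple of $\omega$.
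\end{proof}

The first application will show that our cohomology classes do not vanish.

\begin{lemma}\label{le-exact}
Let $s\in\{0,\dots,k\}$. If a trapping region $U$ meets $\Jc_s$, then the class of $\omega^s$ in $H^{2s}(U,\Rb)$ is not zero.
\end{lemma}
\begin{proof}
This is clear for $s=0$. Let $s\geq1$ and suppose that $\omega^s$ is exact on $U$. Multiplying a primitive by a cut-off function, we get a smooth form $\psi$ on $\Pb^k$ with $\rd\psi=\omega^s$ near $f(\overline U)$. Then $(f^n)^*\omega^s=\rd(f^n)^*\psi$ on $U$ for all $n\geq1$. So, for every smooth real function $\rho$ with compact support in $U$,
$$\int\rho\,(f^n)^*\omega^s\wedge\omega^{k-s}=-\int\rd\rho\wedge(f^n)^*\psi\wedge\omega^{k-s}.$$
By Lemma \ref{le-cs} with $h=f^n$ and $S=\omega^{k-s}$, and by \eqref{eq-mass}, the right-hand side is $O(d^{(s-1)n/2}\,d^{sn/2})$. Dividing by $d^{sn}$ and using \eqref{eq-green}, we obtain $\int\rho\,T^s\wedge\omega^{k-s}=0$. Hence the positive current $T^s$ vanishes on $U$, a contradiction.
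\end{proof}

The second application is the main point of the proof.

\begin{proposition}\label{prop-closed}
Let $U$ be a trapping region and let $B:=\bigcup_{n\geq0}f^{-n}(U)$ be its basin. For every $s\in\{0,\dots,k\}$, the current $\one_BT^s$ is closed on $\Pb^k\setminus\Jc_{s+1}$.
\end{proposition}
\begin{proof}
A current of top degree is closed, so we can assume that $p:=k-s\geq1$. Take a smooth function $0\leq\chi\leq1$ with support in $U$ and equal to $1$ near $f(\overline U)$. The functions $\chi_n:=\chi\circ f^n$ converge pointwise to $\one_B$. Moreover, $\supp\rd\chi$ is contained in $U\setminus f(U)$, a set that each orbit visits at most once. Hence the sets $\supp\rd\chi_n\subset f^{-n}(\supp\rd\chi)$ are pairwise disjoint.

Let $\psi$ be a smooth $(2p-1)$-form with compact support in $\Pb^k\setminus\Jc_{s+1}$. By dominated convergence, and since $T^s$ is closed,
$$\int_B\rd\psi\wedge T^s=\lim_{n\to\infty}\int\chi_n\,\rd\psi\wedge T^s=-\lim_{n\to\infty}\int\rd\chi_n\wedge\psi\wedge T^s.$$
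We have to show that this limit is zero. Lemma \ref{le-cs} with $h=\mathrm{id}$ and $S=T^s$ gives
$$\Big|\int\rd\chi_n\wedge\psi\wedge T^s\Big|^2\leq C\,\Big(\int_{\supp\psi}i\partial\chi_n\wedge\overline\partial\chi_n\wedge\omega^{p-1}\wedge T^s\Big)\Big(\int_{\supp\rd\chi_n}\omega^p\wedge T^s\Big).$$
The second factor tends to $0$, because the measure $\omega^p\wedge T^s$ is finite and the sets $\supp\rd\chi_n$ are disjoint. So it is enough to bound the first factor.

Choose $c>0$ with $i\partial\chi\wedge\overline\partial\chi\leq c\,\omega$. Then $i\partial\chi_n\wedge\overline\partial\chi_n\leq c\,(f^n)^*\omega$. Let $\rho\geq0$ be a smooth function equal to $1$ on $\supp\psi$ and to $0$ near $\Jc_{s+1}$. The first factor is at most $c$ times
\begin{equation}\label{eq-energy}
\int\rho\,(f^n)^*\omega\wedge\omega^{p-1}\wedge T^s=-\int(g\circ f^n)\,\ddc\rho\wedge\omega^{p-1}\wedge T^s=O(1).
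\end{equation}
Here the first equality follows from \eqref{eq-pull} and $\rho\,T^{s+1}=0$, and the bound holds because $g$ is bounded.
\end{proof}

\section{Consequences for minimal classes}\label{sec-proof}
We begin with the bound on the number of disjoint trapping regions.

\begin{proof}[Proof of Theorem \ref{th-betti}]
Let $U_1,\dots,U_m\subset\Omega$ be the trapping regions and let $B_1,\dots,B_m$ be their basins. As the $U_j$ are disjoint and forward invariant, $B_j\cap U_i=\varnothing$ for $i\neq j$. By Proposition \ref{prop-closed}, the current $\one_{B_j}T^s$ defines a class $c_j\in H^{2s}(\Omega,\Rb)$. The restriction of $c_j$ to $U_i$ is zero if $i\neq j$. Its restriction to $U_j$ is the class of $T^s$, that is, of $\omega^s$, which is not zero by Lemma \ref{le-exact}. Therefore $c_1,\dots,c_m$ are linearly independent.
\end{proof}

It remains to apply this bound to the cycles of Section \ref{sec-top}.

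\begin{proof}[Proof of Theorem \ref{th-main}]
Assume first that $d\geq2$. Let $s\in\{0,\dots,k\}$ be the largest integer such that $K$ meets $\Jc_s$, and pick $x\in K\cap\Jc_s$. Cover the compact set $K$ by finitely many small geodesically convex open balls disjoint from $\Jc_{s+1}$. Their union $\Omega$ has a finite good cover, so $b_{2s}(\Omega)<\infty$ (see \cite[\S5]{bt}).

Suppose that $K$ has at least $N$ components. Lemma \ref{le-cycle} gives $m\geq N$ disjoint open sets $U_j\subset\Omega$. Each of them is a trapping region for $f^m$ and contains the point $f^j(x)$ of $\Jc_s$. Since $f^m$ and $f$ have the same Julia sets, Theorem \ref{th-betti} applied to $f^m$ yields
$$N\leq m\leq b_{2s}(\Omega).$$
Thus $K$ has at most $b_{2s}(\Omega)$ components.

For completeness, we treat the elementary case $d\leq1$. If $f$ is constant then $K$ is a point. If $d=1$, take any cycle $(U_j)_{j\in\Zb/m\Zb}$ given by Lemma \ref{le-cycle}. The non-empty compact set $A:=\bigcap_{n\geq1}f^{mn}(\overline{U_0})\subset U_0$ satisfies $f^m(A)=A$. Since invertible matrices have logarithms, we can write $f=h^r$ with $r\geq1$ and $h$ an automorphism so close to the identity that $h(A)\subset U_0$. Then $h(A)=f^{mn}(h(A))\subset f^{mn}(U_0)$ for all $n$, so $h(A)\subset A$ and $f(A)\subset A$. Hence $f(A)\subset U_0\cap U_1$, which forces $m=1$. So $K$ is connected.
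\end{proof}

\begin{remark}
For $d\geq2$, Theorem \ref{th-betti} also gives a direct proof that there are at most countably many minimal classes, a result of \cite{t-attractor}. Indeed, if the balls above are taken from a fixed countable basis, then only countably many pairs $(s,\Omega)$ occur. By Lemma \ref{le-cycle}, finitely many distinct minimal classes with the same pair lie in disjoint trapping regions contained in $\Omega$. So each pair accounts for at most $b_{2s}(\Omega)$ classes.
\end{remark}

\end{document}
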